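\documentclass[conference,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\Crob}{C_{\mathrm{rob}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\sloppy

\title{The Oblivious Transfer Capacity of the Gaussian Channel Above 0 dB}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the string oblivious transfer capacity of the additive white Gaussian noise channel at every signal-to-noise ratio $P\geq 1$. For honest-but-curious users it equals $\frac12\log\frac{4P}{1+P}$. The converse is the tension bound of Rao and Prabhakaran (2014). We meet it with a three-message protocol which exploits the symmetry of the noise and does not emulate erasures. The same protocol gives the capacity of a family of binary channels, including the Z-channel with crossover probability $1/2$. We also prove that on all these channels the capacity is strictly smaller against a malicious sender, even one who alters a single channel input.
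\end{abstract}

\section{Introduction}

In secure computation, users who distrust each other evaluate a function of their private data, and each of them should come away with the prescribed output and nothing more. Two users with unbounded computing power and only a noiseless link can do this for very few functions~\cite{Kushilevitz92}. Noise removes the obstacle. Cr\'epeau and Kilian~\cite{CrepeauKi88} built {\em oblivious transfer} (OT) from a noisy channel, and OT suffices for every two-party computation~\cite{Kilian88}.

In string OT, Alice holds two strings and Bob selects one of them. He must receive that string and remain ignorant of the other, and Alice must not find out which one he selected. The {\em OT capacity} of a channel, introduced by Nascimento and Winter~\cite{NascimentoW08}, is the largest string length attainable per channel use when noiseless discussion is free.

The known exact values of this capacity come from erasures. For honest-but-curious users, Imai et al.~\cite{ImaiMN06} and Ahlswede and Csisz\'ar~\cite{AhlswedeC13} settled erasure channels, and the latter also settled generalized erasure channels with erasure probability at least $1/2$. Pinto et al.~\cite{PintoDMN11} showed that malicious behavior costs nothing on this last class; see~\cite{DowsleyN14} for smaller erasure probabilities. Other channels have been handled by making them emulate erasures. Suda et al.~\cite{SudaWY24,SudaW25} refined this method using interaction and polarization. It solves a specially constructed example~\cite{SudaWY24} but leaves a gap for standard channels. Protocols for the Gaussian channel were given by Isaka~\cite{Isaka10} and, for binary inputs, by Lin et al.~\cite{Lin26}. Its capacity is recorded as unknown in~\cite{RaviDV16}.

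On the converse side, Rao and Prabhakaran~\cite{RaoP14} used the tension region of~\cite{PrabhakaranPr14} to improve the upper bound of~\cite{AhlswedeC13}. They illustrated the improvement on the Z-channel and asked for the capacity of that channel. The tightness of their bound was raised again in~\cite{SudaW25}. In this paper we show that the bound is exact for the Gaussian channel at all signal-to-noise ratios of at least 0~dB, and for the Z-channel with crossover probability $1/2$.

Our main tool is a {\em reflection} of the noise. When Alice sends $X$, the outputs $X+N$ and $X-N$ are equally likely. We let her learn both, without learning which of them Bob received, and use each to encrypt one of her strings. Bob knows one of the two, and finding the other is as hard for him as finding their sum $2X$. Because this sum does not involve the noise, Alice can publish a linear hash of it beforehand, and Bob can then compute the hash of either output. The outline of the protocol, two keys with a prescribed sum of which the receiver knows one, is that of the computationally secure OT of Bellare and Micali~\cite{BellareM89}. Hashing a sum through its summands goes back to K\"orner and Marton~\cite{KornerM79}.

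Our second result is that the equality of the honest-but-curious and malicious capacities found in~\cite{PintoDMN11} fails on these channels. It is known that Alice can cheat undetectably on a {\em redundant} input, one that can be imitated by a mixture of other inputs~\cite{CrepeauMW04,NascimentoW08}. Our channels have no such inputs, and we know of no earlier separation of the two capacities in that case.

\section{Problem Statement}

Alice has strings $S_0,S_1\in\{0,1\}^m$ and Bob has a bit $K$, all uniform and independent. We write $\bar K=1-K$. Each user has private randomness. Alice makes $n$ uses of a memoryless channel $W(y|x)$, with inputs $\bX=(X_1,\dots,X_n)$ and outputs $\bY$. Before, between and after these uses, the users may exchange finite binary messages over a noiseless link, finitely many with probability one. The transcript is denoted by $F$. Alice's {\em view} $A$ consists of her strings, her randomness and $F$; it determines $\bX$.

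The channel is either a discrete memoryless channel (DMC) or the {\em Gaussian channel} $Y=X+N$ with $N\sim\mathcal N(0,1)$. In the latter case $W$ is a density, and the protocol must always prescribe inputs with $\|\bX\|^2\leq nP$. Logarithms are to base 2.

\begin{definition}
A protocol as above is {\em $(n,m,\epsilon)$ secure} if, when both users follow it, Bob outputs $S_K$ with probability at least $1-\epsilon$ and
\begin{align}
I(A;K)&\leq\epsilon,\label{eq:privB}\\
I(F,\bY;S_{\bar K}|K)&\leq n\epsilon.\label{eq:privA}
\end{align}
The {\em OT capacity} $C$ is the supremum of the rates $R$ for which there are $(n,\lfloor nR\rfloor,\epsilon_n)$ secure protocols with $\epsilon_n\to0$.
\end{definition}

This is equivalent to the definition in~\cite{RaoP14}. Our protocols satisfy stronger conditions: $I(A;K)=0$, and Alice's privacy holds in total variation. So the results also hold under the definition of~\cite{SudaWY24,SudaW25}.

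\begin{theorem}\label{thm:gauss}
For the Gaussian channel with $P\geq1$,
\begin{align}
C=\frac12\log\frac{4P}{1+P}.\label{eq:main}
\end{align}
For $P<1$ we have $P/2\leq C\leq\frac12\log(1+P)$. These two bounds differ by less than $0.044$ bit.
\end{theorem}

For comparison, the bound of~\cite{RaoP14} for a DMC is
\begin{align}
C\leq\max_{p(x)}\min_{Q-X-Y}I(X;Q|Y)+I(X;Y|Q).\label{eq:RP}
\end{align}
Formula \eqref{eq:main} is the value of this expression for jointly Gaussian $X,Y,Q$. It coincides with the Shannon capacity at $P=1$. For $P>1$ it is strictly smaller, and it tends to one bit as $P\to\infty$.

To state the second result we need a very mild form of cheating. Alice {\em tampers} if she follows the protocol, except that at one time $i$, fixed in advance, she feeds the channel $\tau(X_i)$ in place of $X_i$. For a DMC, $\tau$ may be any fixed map of the input alphabet to itself. For the Gaussian channel we allow only the maps $\tau(x)=x-\theta\sgn x$, where $0<\theta\leq1$ and $\sgn0=1$. These add at most one unit to the total energy.

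\begin{definition}
An $(n,m,\epsilon)$ secure protocol is {\em robust} if \eqref{eq:privB} also holds under every such tampering. The OT capacity with robust protocols is denoted by $\Crob$.
\end{definition}

Security against malicious users, as defined for instance in~\cite{CrepeauW08}, implies robustness with a vanishing $\epsilon$. Hence $\Crob$ is an upper bound on the malicious OT capacity.

\begin{theorem}\label{thm:rob}
For the Gaussian channel with $P\geq1$, we have $\Crob<C$.
\end{theorem}

The corresponding results for binary channels are given in Theorem~\ref{thm:binary} of Section~\ref{sec:ex}.

\section{Proof of Theorem 1}\label{sec:thm1}

We need one construction for each direction.

For achievability, let $\FF$ be a finite prime field. Let $(X,\Delta)$ be a finitely supported pair, where $X$ is a channel input and $\Delta\in\FF$. In the Gaussian case we require $\E X^2<P$. Let $Y$ be the channel output, so that $\Delta-X-Y$ is a Markov chain, and let $V\in\FF$ be a function of $Y$. We call $(X,\Delta,V)$ a {\em reflection} if
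\begin{align}
(X,\Delta,V)\ \text{and}\ (X,\Delta,\Delta-V)\ \text{have the same law.}\label{eq:refl}
\end{align}

For the converse, consider a sequence of $(n,m,\epsilon)$ secure protocols with $n\to\infty$, $m=O(n)$ and $\epsilon\to0$. Let $\PP_k$ be the law of a run given $K=k$, and let $\PP_k^A$ be its marginal on $A$. By \eqref{eq:privB} and Pinsker's inequality, the total variation distance $\delta$ between $\PP_0^A$ and $\PP_1^A$ is at most $\sqrt{2\epsilon}$. We glue the two runs along Alice's view. First draw $A$ from
\[ \PP_*=\min(\PP_0^A,\PP_1^A)/(1-\delta). \]
Given $A$, draw $\bY_0,\bY_1,\bQ$ independently. Here $\bY_k$ has the conditional law of $\bY$ given $A$ under $\PP_k$, and $\bQ$ is the output of an auxiliary memoryless channel $W'(q|x)$ on input $\bX$. Expressions involving $\bY_0$ or $\bY_1$ always refer to this joint law.

We will establish the following properties.
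\begin{enumerate}
\item[(a)] For every reflection, $C\geq H(\Delta|Y)-H(V|X)$.\\
The first term is Bob's uncertainty about the reflected output. The second is the price of letting Alice decode.

\item[(b)] For the Gaussian channel, the supremum of this rate over reflections is at least $\frac12\log\frac{4P}{1+P}$.

\item[(c)] For every $W'$,
\begin{align*}
m+I(\bY_0;\bY_1|\bQ,F)&\leq I(A;\bY_0|\bQ,F)\\
&\quad+I(A;\bQ|\bY_1,F)+o(n).
\end{align*}
This is the inequality behind \eqref{eq:RP}. We keep the extra term on the left for use in Section~\ref{sec:thm2}.

\item[(d)] For the Gaussian channel with $P\geq1$, let $W'$ be $Q=\sqrt\gamma X+N'$, where $\gamma=1-1/P$ and $N'\sim\mathcal N(0,1)$. Then
\begin{align*}
I(A;\bY_0|\bQ,F)&\leq\tfrac n2+o(n),\\
I(A;\bQ|\bY_1,F)&\leq\tfrac n2\log\tfrac{2P}{1+P}+o(n).
\end{align*}
For every $P$, we also have $I(A;\bY_0|F)\leq\frac n2\log(1+P)+o(n)$.
\end{enumerate}

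For $P\geq1$, properties (a) and (b) show that $C$ is at least the right side of \eqref{eq:main}, and (c) and (d) show that it is at most this value. For $P<1$, Alice can use $\lfloor nP\rfloor$ of the $n$ transmissions at power 1 and send zero in the others, which gives the rate $P/2$. The upper bound for $P<1$ follows from (c) with a constant $Q$ and the last part of (d). The difference between the bounds is largest at $1+P=\log e$, where it is below $0.044$.

We now prove the four properties.

\vspace{.1in}
\noindent(a) We may assume that the claimed rate is positive. Fix a small $\eta>0$ and put
\begin{align*}
\ell&=\lceil n(H(V|X)+2\eta)/\log|\FF|\rceil,\\
m&=\lfloor n(H(\Delta|Y)-H(V|X)-4\eta)\rfloor.
\end{align*}
Let $\mathcal T(\mathbf x)$ be the set of $\mathbf u\in\FF^n$ with $\prod_ip_{V|X}(u_i|x_i)\geq2^{-n(H(V|X)+\eta)}$. The protocol is as follows.
\begin{enumerate}
\item Alice draws $n$ independent copies $(\bX,\bD)$ of $(X,\Delta)$ and transmits $\bX$. Bob computes $\bV\in\FF^n$ from $\bY$, symbol by symbol.
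\item Alice draws a uniform matrix $L\in\FF^{\ell\times n}$ and sends $L$ and $L\bD$.
\item Bob sends $M=L\bV$ if $K=0$, and $M=L\bD-L\bV$ if $K=1$.
\item Alice lets $\bU_0$ be the unique $\mathbf u\in\mathcal T(\bX)$ with $L\mathbf u=M$, or zero if there is no unique such $\mathbf u$. She sets $\bU_1=\bD-\bU_0$. She draws a uniformly random function $g:\FF^n\to\{0,1\}^m$ and sends $g$, $S_0\oplus g(\bU_0)$ and $S_1\oplus g(\bU_1)$.
\item Bob adds $g(\bV)$ to the string with index $K$ and outputs the result.
\end{enumerate}
In the Gaussian case, if $\|\bX\|^2>nP$ in step 1, Alice transmits zeros and announces an abort. This event is independent of $K$ and has vanishing probability, so we ignore it below.

Define $\bU=\bV$ if $K=0$ and $\bU=\bD-\bV$ if $K=1$. In both cases $M=L\bU$. By \eqref{eq:refl}, the conditional law of $\bU$ given Alice's strings and randomness does not depend on $K$. Her view is a function of these variables and $\bU$. Hence $I(A;K)=0$.

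By the law of large numbers, $\bU\in\mathcal T(\bX)$ with probability $1-o(1)$. This set has at most $2^{n(H(V|X)+\eta)}$ elements, and each element other than $\bU$ has the hash $M$ with probability $|\FF|^{-\ell}$. So $\bU_0=\bU$ with probability $1-o(1)$. In that case
\[ \bU_K=\bV,\qquad\bU_{\bar K}=\bD-\bV, \]
and Bob's output is correct.

Alice's privacy rests on a standard form of privacy amplification~\cite{BennettBCM95}, proved in the appendix.
\begin{lemma}\label{lem:hash}
The law of $(g(\bD-\bV),\bY,L,L\bD,g)$ is within total variation distance $o(1)$ of a law in which the first component is uniform and independent of the rest.
\end{lemma}
Given $K$, and when $\bU_0=\bU$, the pair $(F,\bY)$ is a function of $(\bY,L,L\bD,g,S_K)$ and $S_{\bar K}\oplus g(\bD-\bV)$. Thus, given $K$, the law of $(S_{\bar K},F,\bY)$ is within some distance $\zeta=o(1)$ of one in which $S_{\bar K}$ is uniform and independent of $(F,\bY)$. Coupling the two laws and conditioning on whether they agree bounds the left side of \eqref{eq:privA} by $\zeta m+1=o(n)$. Letting $\eta\to0$ proves (a).

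\vspace{.1in}
\noindent(b) Fix $P'<P$ and a small step $s>0$, and let $X^*\sim\mathcal N(0,P')$. Let $\Delta^*$ be the integer nearest to $2X^*/s$. For a large integer $B$, let $\Delta=\Delta^*$ if $|\Delta^*|\leq B$ and $\Delta=0$ otherwise. Put
\[ X=s\Delta/2,\qquad V=\text{the integer nearest to }Y/s. \]
Thus Alice's grid is twice as fine as Bob's. We have $\E X^2\leq(\sqrt{P'}+s/4)^2<P$ for small $s$. Given $\Delta$, the variables
\[ Y/s=\Delta/2+N/s\quad\text{and}\quad\Delta-Y/s=\Delta/2-N/s \]
have the same law, and rounding commutes with $t\mapsto\Delta-t$ outside a null set. So \eqref{eq:refl} holds over the integers. It still holds after we reduce $\Delta$ and $V$ modulo a prime larger than $2B$. This reduction preserves $H(\Delta|Y)$ and does not increase $H(V|X)$, so it suffices to bound these two entropies before reducing.

The entropy of a rounded variable is at least the differential entropy of the original one. Hence $H(\Delta^*)\geq\frac12\log(8\pi eP'/s^2)$. Also $H(\Delta)\to H(\Delta^*)$ as $B\to\infty$, and
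\[ H(\Delta|Y)=H(\Delta)-I(X;Y)\geq H(\Delta)-\tfrac12\log(1+P). \]
Next let $D$ be independent of everything else and uniform on $[-\frac12,\frac12]$. Then $H(V|X)$ is the differential entropy of $V+D-\Delta/2$ given $X$. This variable differs from $N/s$ by at most 1, so
\[ H(V|X)\leq\tfrac12\log\big(2\pi e(1+1/s)^2\big). \]
As $B\to\infty$ we therefore obtain a rate of at least $\frac12\log\frac{4P'}{1+P}-\log(1+s)$. Now let $s\to0$ and $P'\to P$.

\vspace{.1in}
\noindent(c) Adjoin $\bQ$ to the run $\PP_k$, and accept the run with probability $(1-\delta)\frac{d\PP_*}{d\PP_k^A}(A)$. Acceptance has probability $1-\delta$. Conditioned on it, $(A,\bY,\bQ)$ has the law of $(A,\bY_k,\bQ)$. Consequently, for each conditional mutual information or discrete conditional entropy of these variables, the glued value and the value under $\PP_k$ satisfy
\begin{align}
I_{\rm glued}\leq\frac{I_{\PP_k}+1}{1-\delta},\qquad H_{\rm glued}\leq\frac{H_{\PP_k}}{1-\delta}.\label{eq:transfer}
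\end{align}

Under $\PP_0$, Bob's randomness is independent of $A$ given $(\bY,F)$. So Fano's inequality and \eqref{eq:transfer} give $H(S_0|\bY_0,F)=o(n)$. Similarly, \eqref{eq:privA} gives $I(S_0;\bY_1,F)=o(n)$. Under $\PP_*$, no value of $S_0$ has probability above $2^{-m}/(1-\delta)$, so $H(S_0)\geq m-o(1)$. Therefore
\begin{align*}
m-o(n)&\leq I(S_0;\bY_0|\bY_1,F)\leq I(A,\bQ;\bY_0|\bY_1,F)\\
&=I(\bQ;\bY_0|\bY_1,F)+I(A;\bY_0|\bY_1,\bQ,F).
\end{align*}
Recall that $\bY_0,\bY_1,\bQ$ are independent given $A$. So the first term is at most $I(A;\bQ|\bY_1,F)$. For the same reason, adding $I(\bY_0;\bY_1|\bQ,F)$ to the second term gives $I(A;\bY_0|\bQ,F)$. This proves (c).

\vspace{.1in}
\noindent(d) The next lemma is a version of the monotonicity argument of~\cite{RaoP14} that allows continuous alphabets. Its proof is in the appendix.
\begin{lemma}\label{lem:mono}
Under $\PP_k$, for any channels $r(y|q)$ and $r'(q|y)$,
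\begin{align*}
I(A;\bY|\bQ,F)&\leq\sum_{i=1}^n\E\log\frac{W(Y_i|X_i)}{r(Y_i|Q_i)},\\
I(A;\bQ|\bY,F)&\leq\sum_{i=1}^n\E\log\frac{W'(Q_i|X_i)}{r'(Q_i|Y_i)}.
\end{align*}
\end{lemma}
Under $\PP_k$, the noises $N_i,N_i'$ and the input $X_i$ are independent. With $\kappa=\sqrt\gamma P/(1+P)$, the power constraint gives
\begin{align*}
\frac1n\E\|\bY-\sqrt\gamma\bQ\|^2&\leq(1-\gamma)^2P+1+\gamma=2,\\
\frac1n\E\|\bQ-\kappa\bY\|^2&\leq1+\frac{\gamma P}{1+P}=\frac{2P}{1+P}.
\end{align*}
Choose $r(\cdot|q)=\mathcal N(\sqrt\gamma q,2)$ and $r'(\cdot|y)=\mathcal N(\kappa y,\frac{2P}{1+P})$. The two sums in the lemma are then at most $\frac n2$ and $\frac n2\log\frac{2P}{1+P}$. With a constant $Q$ and $r=\mathcal N(0,1+P)$, the first sum is at most $\frac n2\log(1+P)$. Property (d) now follows from \eqref{eq:transfer}.

\section{Proof of Theorem 2}\label{sec:thm2}

Suppose that $\Crob=C$. Then there is a sequence of robust protocols with $n\to\infty$, $\epsilon\to0$ and $m/n\to C$. We use the glued law with $W'$ as in (d), and write $G=(\bQ,F)$. Properties (c) and (d) force
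\begin{align}
I(\bY_0;\bY_1|G)&=o(n),\label{eq:indep}\\
I(A;\bY_0|G)&\geq n/2-o(n).\label{eq:large}
\end{align}
Let $\mu_k=\E[\bY_k|A]$ be Alice's estimate of the channel output under the hypothesis $K=k$. We will prove three further properties.
\begin{enumerate}
\item[(e)] $\E\|\mu_0-\mu_1\|^2=o(n)$.\\
If the two estimates differed, tampering would reveal something about $K$.

\item[(f)] For every $\eta>0$ and all large $n$, there is a random variable $T$, generated from $\mu_0$ with fresh noise, such that
\begin{align}
I(\mu_0;T|G)\leq\eta n,\qquad\E\|\mu_0-\bar\mu\|^2\leq\eta n,\label{eq:pin}
\end{align}
where $\bar\mu=\E[\mu_0|G,T]$. That is, a hint of small rate nearly reveals Alice's estimate.

\item[(g)] For any such $T$, we have $I(A;\bY_0|G,T)\leq n\psi(\eta)$, where $\psi$ depends only on the channel and $\psi(\eta)\to0$ as $\eta\to0$.
\end{enumerate}
From (f) and (g),
\begin{align*}
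I(A;\bY_0|G)&\leq I(T;\bY_0|G)+I(A;\bY_0|G,T)\\
&\leq n(\eta+\psi(\eta)).
\end{align*}
For small $\eta$ this contradicts \eqref{eq:large}, and the theorem follows.

The proofs use the product structure of a protocol. Let $\omega$ stand for Alice's strings and randomness. Under $\PP_k$, the density of $(\omega,F,\bY)$ is
\begin{align}
\alpha(\omega,f)\,\beta_k(\mathbf y,f)\prod_{i=1}^nW(y_i|x_i),\qquad\mathbf x=\mathbf x(\omega,f).\label{eq:factor}
\end{align}
The reference measure is the law of $\omega$ times counting or Lebesgue measure on the other variables. The factor $\alpha$ indicates that Alice's messages in $f$ are the prescribed ones. The factor $\beta_k\in[0,1]$ is the probability, over Bob's randomness, that his messages in $f$ are the prescribed ones.

\vspace{.1in}
\noindent(e) Tampering at time $i$ multiplies \eqref{eq:factor} by
\[ \Lambda=W(Y_i|\tau(X_i))/W(Y_i|X_i). \]
So it multiplies $\PP_k^A$ by $\lambda_k=\E_{\PP_k}[\Lambda|A]$. By robustness, the two resulting laws are at total variation distance at most $\sqrt{2\epsilon}$. The measure $\PP_k^A-(1-\delta)\PP_*$ lies between $0$ and $\PP_k^A$ and has mass $\delta$. Applying the Cauchy--Schwarz inequality to it, we get
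\begin{align}
(1-\delta)\E|\lambda_0-\lambda_1|\leq2\sqrt{2\epsilon}+\sum_{k=0,1}\sqrt{\delta\,\E_{\PP_k}\Lambda^2}.\label{eq:tamper}
\end{align}

For the Gaussian channel, $\Lambda=e^{\theta\xi-\theta^2/2}$, where $\xi=-N_i\sgn X_i$ is standard normal under $\PP_k$. Hence $\E_{\PP_k}\Lambda^2\leq e$ and
\[ \E_{\PP_k}(\Lambda-1-\theta\xi)^2=e^{\theta^2}-1-\theta^2\leq\theta^4. \]
Since $\E_{\PP_k}[\xi|A]=(X_i-\mu_{k,i})\sgn X_i$, inequality \eqref{eq:tamper} yields
\[ \theta\,\E|\mu_{0,i}-\mu_{1,i}|\leq o(1)+2\theta^2/(1-\delta), \]
uniformly in $i$. As $\theta$ can be arbitrarily small, $\max_i\E|\mu_{0,i}-\mu_{1,i}|\to0$. By Jensen's inequality, $\E(\mu_{k,i}-X_i)^4\leq3/(1-\delta)$. H\"older's inequality then gives $\max_i\E(\mu_{0,i}-\mu_{1,i})^2\to0$, which proves (e).

\vspace{.1in}
\noindent(f) We have $\E\|\bY_k\|^2\leq n(1+P)/(1-\delta)$. So (f) follows from \eqref{eq:indep}, (e) and the next lemma, which holds for any channel with real outputs.
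\begin{lemma}\label{lem:pin}
Suppose that $\E\|\bY_k\|^2\leq cn$ for $k=0,1$ and a constant $c$, that $\E\|\mu_0-\mu_1\|^2=o(n)$, and that $I(\bY_0;\bY_1|G)=o(n)$. Then (f) holds.
\end{lemma}
The proof is in the appendix. The exact case explains the statement. If $\mu_0=\mu_1$, then the cross-covariance of $\bY_0$ and $\bY_1$ given $G$ is the covariance of $\mu_0$ given $G$. Under conditional independence this must vanish.

\vspace{.1in}
\noindent(g) By \eqref{eq:factor}, the law of $\bY_0$ given $(A,\bQ,T)$ depends only on $(\bX,F)$. For fixed $F$ it is an exponential family,
\[ p_{\mathbf x}(\mathbf y)\propto e^{\langle\mathbf x,\mathbf y\rangle}\,\beta_0(\mathbf y,F)\,e^{-\|\mathbf y\|^2/2}. \]
Write $\mu(\mathbf x)$ for its mean, so that $\mu_0=\mu(\bX)$. In nats,
\[ D(p_{\mathbf x}\|p_{\mathbf x'})+D(p_{\mathbf x'}\|p_{\mathbf x})=\langle\mathbf x-\mathbf x',\mu(\mathbf x)-\mu(\mathbf x')\rangle. \]
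Let $\bX'$ be a conditionally independent copy of $\bX$ given $(G,T)$. Convexity of relative entropy gives, again in nats,
\begin{align*}
I(A;\bY_0|G,T)&\leq\E D(p_{\bX}\|p_{\bX'})\\
&=\tfrac12\E\langle\bX-\bX',\mu(\bX)-\mu(\bX')\rangle\\
&=\E\langle\bX,\mu_0-\bar\mu\rangle\leq n\sqrt{P\eta}.
\end{align*}

\section{An Example}\label{sec:ex}

The same arguments solve the binary channels in which one input produces a fair coin:
\begin{align}
W(1|0)=p,\qquad W(1|1)=\tfrac12,\qquad0\leq p<\tfrac12.\label{eq:binary}
\end{align}
The case $p=0$ is the Z-channel with crossover probability $1/2$, for which~\cite{RaoP14} gives the lower bound $1/4$.

\begin{theorem}\label{thm:binary}
For the channel \eqref{eq:binary}, $C$ equals the Shannon capacity and $\Crob<C$. In particular, the Z-channel with crossover probability $1/2$ has $C=\log\frac54\approx0.322$.
\end{theorem}

\begin{proof}
{\em Achievability.} Let $a=\Pr(X=1)$ achieve the Shannon capacity $C_{\rm Sh}$. Put $b=1-2p$ and $u=(1-a)b=1-2\Pr(Y=1)$. We first show that
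\begin{align}
a\geq d:=(1-u^2)/2.\label{eq:room}
\end{align}
In nats, $I(X;Y)=\frac ub\phi(b)-\phi(u)$, where $\phi(t)=\int_0^t\artanh z\,dz$. So the optimal $u$ satisfies $\artanh u=\phi(b)/b$. For $b<1$, the convexity of $\artanh$ on $[0,1)$ bounds this by $\frac12\artanh b$. Hence
\[ \frac{2u}{1+u^2}=\tanh(2\artanh u)\leq b. \]
This inequality is trivial for $b=1$. Since $a=1-u/b$, it implies \eqref{eq:room}.

Take $\FF=\{0,1\}$ and $V=Y$. Let $\Delta=0$ when $X=0$, and let $\Delta=1$ with probability $d/a$ when $X=1$. Flipping a fair coin preserves its law, so this is a reflection. Moreover,
\[ \Pr(Y=0,\,Y\oplus\Delta=1)=d/2=\Pr(Y=0)\Pr(Y=1). \]
Thus the identically distributed bits $Y$ and $Y\oplus\Delta$ are independent, and $H(\Delta|Y)=H(Y)$. Property (a) gives $C\geq H(Y)-H(Y|X)=C_{\rm Sh}$. For the Z-channel, $a=2/5$ and $d/a=4/5$.

{\em Converse.} Take $Q$ constant, and let $r$ in Lemma~\ref{lem:mono} be the capacity-achieving output law. Since $D(W(\cdot|x)\|r)\leq C_{\rm Sh}$ for each $x$, we get $I(A;\bY_0|F)\leq nC_{\rm Sh}+o(n)$. Property (c) then gives $C\leq C_{\rm Sh}$.

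{\em Robust protocols.} If $\Crob=C$, then (c) gives \eqref{eq:indep} and \eqref{eq:large} with $G=F$ and with $nC_{\rm Sh}$ in place of $n/2$. Lemma~\ref{lem:pin} applies unchanged, so only (e) and (g) need to be checked.

For (e), take $\tau(x)=1-x$ if $p>0$ and $\tau(x)=0$ if $p=0$. Neither map makes a new output possible, and $\Lambda$ is bounded. So \eqref{eq:tamper} applies and its right side tends to zero. If $p=0$ and $X_i=0$, then $\mu_{0,i}=\mu_{1,i}=0$. In all other cases, given $X_i$, the ratio $\Lambda$ is an affine function of $Y_i$ with slope at least $2b$ in absolute value. Hence $|\mu_{0,i}-\mu_{1,i}|\leq|\lambda_0-\lambda_1|/(2b)$, and (e) follows because the means lie in $[0,1]$.

For (g) with $p>0$, note that $W(y|x)$ is a product of a function of $x$, a function of $y$, and $e^{\rho xy}$ with $\rho=\ln\frac{1-p}p$. The exponential family argument above gives the bound $\rho n\sqrt\eta$ nats.

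For (g) with $p=0$, assume $\eta\leq1/8$. Given $(G,T)$, the joint law of $(\bX,\bY_0)$ is a product of a function of $\mathbf x$, a function of $\mathbf y$, and the indicator that $y_i\leq x_i$ for all $i$. Define
\begin{gather*}
\mathcal I=\{i:\bar\mu_i>\eta^{1/3}\},\qquad\mathcal D=\{i\in\mathcal I:X_i=0\},\\
\mathcal D'=\{i\notin\mathcal I:Y_{0,i}=1\}.
\end{gather*}
The set $\mathcal I$ is determined by $(G,T)$. If $\mathcal D$ and $\mathcal D'$ are also given, the indicator only requires that $\mathbf y=0$ on $\mathcal D$ and $\mathbf x=1$ on $\mathcal D'$. So $\bX$ and $\bY_0$ become independent, and
\[ I(A;\bY_0|G,T)=I(\bX;\bY_0|G,T)\leq H(\mathcal D)+H(\mathcal D'). \]
Since $\mu_{0,i}=0$ whenever $X_i=0$, \eqref{eq:pin} gives $\E|\mathcal D|\leq\eta^{1/3}n$. Also $\E|\mathcal D'|=\E\sum_{i\notin\mathcal I}\bar\mu_i\leq\eta^{1/3}n$. Thus (g) holds with $\psi(\eta)=2H_2(\eta^{1/3})$, where $H_2$ is the binary entropy function.
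\end{proof}

\section{Discussion}

The threshold $P=1$ has a simple meaning. For a Gaussian input, $X+N$ and $X-N$ have covariance $P-1$. When this is nonnegative, they are independent given the variable $Q$ of property (d), and the extra term in (c) vanishes. For $P<1$, full reflection makes them negatively correlated. To reach the Shannon capacity in this way, one would need two noise variables with correlation $-P$. We do not know how to produce these, and the exact capacity below 0~dB remains open.

Our protocol needs an exact symmetry of the output law. It does not settle the binary symmetric channel, or the Z-channel at other crossover probabilities. It also uses random codes and is not computationally efficient.

Theorems~\ref{thm:rob} and~\ref{thm:binary} show that there is no general way to make an honest-but-curious OT protocol maliciously secure without losing rate, even on channels with no redundant inputs. The proofs give no useful estimate of the loss. Determining the malicious OT capacity of the Gaussian channel is a natural next problem.

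\appendix

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Put $h=n(H(\Delta|Y)-\eta)$. Fix $L$ and $\bY=\mathbf y$, which also fixes $\bV=\mathbf v$. Call $\mathbf d\in\FF^n$ {\em light} if $\Pr(\bD=\mathbf d|\mathbf y)\leq2^{-h}$. For $\sigma\in\FF^\ell$, let $\nu_\sigma$ be the restriction of this conditional law to the light $\mathbf d$ with $L\mathbf d=\sigma$, and let $w_\sigma$ be its total mass. Let $\nu_{\sigma,g}$ be its image under $\mathbf d\mapsto g(\mathbf d-\mathbf v)$. The values of $g$ are independent and uniform, so
\[ \E_g\sum_z\big(\nu_{\sigma,g}(z)-2^{-m}w_\sigma\big)^2\leq\sum_{\mathbf d}\nu_\sigma(\mathbf d)^2\leq2^{-h}w_\sigma. \]
By the Cauchy--Schwarz inequality, the expected $\ell_1$ distance of $\nu_{\sigma,g}$ from the uniform measure of mass $w_\sigma$ is at most $(2^{m-h}w_\sigma)^{1/2}$. The sum of these distances over $\sigma$ is at most
\[ \big(|\FF|^\ell\,2^{m-h}\big)^{1/2}\leq\big(|\FF|\,2^{-n\eta}\big)^{1/2}. \]
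The sequences that are not light add at most their probability to the total variation distance. Averaged over $\bY$, this probability tends to zero by the law of large numbers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
By \eqref{eq:factor}, the density of $(A,\bY,\bQ)$ under $\PP_k$ is
\[ \alpha(\omega,f)\,\beta_k(\mathbf y,f)\prod_iW(y_i|x_i)\,W'(q_i|x_i). \]
Let $\pi$ be the measure obtained by replacing each $W(y_i|x_i)$ with $r(y_i|q_i)$. It describes the terminating runs of the same protocol when $X_i$ is passed through $W'$ and then through $r$. So its total mass is at most one. For fixed $(\mathbf q,f)$, its density is a function of $\omega$ times a function of $\mathbf y$. Hence $A$ and $\bY$ are independent given $(\bQ,F)$ under the normalized measure $\bar\pi$.

Conditional mutual information is the least relative entropy to a law with this conditional independence. Therefore
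\[ I(A;\bY|\bQ,F)\leq D(\PP_k\|\bar\pi)\leq\E\log\frac{d\PP_k}{d\pi}, \]
and the right side is the first sum in the lemma.

For the second bound, replace each $W'(q_i|x_i)$ with $r'(q_i|y_i)$ instead. The result is a probability law under which $A$ and $\bQ$ are independent given $(\bY,F)$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
We take $T$ to be a weak Gaussian observation of $\mu_0$. Conditioning on such observations to reduce correlations is an idea from~\cite{Eldan20,ElAlaouiM22}. In this proof information is measured in nats, and we write $\mu=\mu_0$.

Let $(\mathbf B_t)$ be an independent standard Brownian motion in $\mathbb R^n$. Define
\[ T_t=t\mu+\mathbf B_t,\qquad e(t)=\E\|\mu-\E[\mu|G,T_t]\|^2. \]
The variable $T_t$ is a sufficient statistic for the observations up to time $t$. So $e$ is non-increasing, and $e(0)\leq cn$. The I-MMSE identity~\cite{GuoSV05}, applied conditionally on $G$, states that
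\begin{align}
I(\mu;T_t|G)=\frac12\int_0^te(z)\,dz.\label{eq:immse}
\end{align}

Fix an integer $J\geq2$. Among the $J$ pairs $(t,t')=(J^{-j-1},J^{-j})$ with $1\leq j\leq J$, there is one for which
\begin{align}
e(t)-e(t')\leq cn/J.\label{eq:plateau}
\end{align}
Take $T=T_t$, and write $G'=(G,T)$ and $\bar\mu=\E[\mu|G']$. By \eqref{eq:immse},
\begin{align}
I(\mu;T|G)\leq ctn/2\leq cn/J.\label{eq:cheap}
\end{align}
It remains to bound $e(t)=\E\|\mu-\bar\mu\|^2$.

Using fresh randomness, draw $\bZ$ from the conditional law of $\bY_1$ given $(\bY_0,G')$. Then $(\bY_0,G',\bZ)$ has the same law as $(\bY_0,G',\bY_1)$, and $\mu-(\bY_0,G')-\bZ$ is a Markov chain. Hence
\begin{align}
I(\mu;\bZ|G')&\leq I(\bY_0;\bY_1|G')\nonumber\\
&\leq I(\bY_0;\bY_1|G)+I(\bY_0,\bY_1;T|G)\nonumber\\
&\leq o(n)+ctn/2,\label{eq:Zinfo}
\end{align}
where the last step uses \eqref{eq:cheap} and data processing.

We claim that $\bZ$ is of little help in estimating $\mu$. Let $e_Z=\E\|\mu-\E[\mu|G',\bZ]\|^2$ and $T'=T_{t'}-T_t$. The noise in $T'$ is independent of $(\mu,G',\bZ)$. We apply the I-MMSE identity twice, once given $G'$ and once given $(G',\bZ)$:
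\begin{align*}
\tfrac12(t'-t)\,e(t')&\leq I(\mu;T'|G')\\
&\leq I(\mu;\bZ|G')+I(\mu;T'|G',\bZ)\\
&\leq I(\mu;\bZ|G')+\tfrac12(t'-t)\,e_Z.
\end{align*}
Here $t'-t=(J-1)t$, and $t\geq J^{-J-1}$ is bounded away from zero as $n\to\infty$. Combining this with \eqref{eq:plateau} and \eqref{eq:Zinfo} gives
\begin{align}
\E\|\E[\mu|G',\bZ]-\bar\mu\|^2=e(t)-e_Z\leq\frac{3cn}J+o(n).\label{eq:useless}
\end{align}

Now let $\hat\mu=\E[\mu|G',\bY_0]-\bar\mu$. Since $\E[\bY_1|A,G',\bY_0]=\mu_1$ and $\E\|\mu-\mu_1\|^2=o(n)$,
\[ \E\|\hat\mu\|^2=\E\langle\hat\mu,\mu\rangle=\E\langle\hat\mu,\bY_1\rangle+o(n). \]
By the two defining properties of $\bZ$,
\begin{align*}
\E\langle\hat\mu,\bY_1\rangle&=\E\langle\hat\mu,\bZ\rangle=\E\langle\mu-\bar\mu,\bZ\rangle\\
&=\E\big\langle\E[\mu|G',\bZ]-\bar\mu,\ \bZ\big\rangle.
\end{align*}
So \eqref{eq:useless} and the Cauchy--Schwarz inequality give $\E\|\hat\mu\|^2\leq cn\sqrt{3/J}+o(n)$. Finally, $\E[\bY_0|A,G']=\mu$, and therefore
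\begin{align*}
e(t)&=\E\langle\mu-\bar\mu,\mu\rangle=\E\langle\mu-\bar\mu,\bY_0\rangle=\E\langle\hat\mu,\bY_0\rangle\\
&\leq cn\,(3/J)^{1/4}+o(n).
\end{align*}
For $J$ large enough in terms of $c$ and $\eta$, this bound and \eqref{eq:cheap} give \eqref{eq:pin} for all large $n$.
\end{proof}

\end{document}
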